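\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the finite zero-product theorem]{A short proof of the finite zero-product theorem on the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu, Qin, and Huang proved that a finite product of Toeplitz operators
on the Fock space over the plane is nonzero when its symbols are nonzero
harmonic functions of exponential type. We give a short proof. A zero
product would produce a nonzero operator whose square is zero. This is
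impossible, because suitably normalized translates of its Wick symbol
converge to an exponential. The proof works in every dimension and shows
that the algebra generated by these Toeplitz operators has no zero
divisors.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

The zero-product problem goes back to Brown and Halmos
\cite{BrownHalmos1964}, who showed that two nonzero bounded Toeplitz
operators on the Hardy space have a nonzero product. For any space
carrying Toeplitz operators, and any class of symbols, one may ask the
following.

\begin{problem}\label{Q1}
Does $T_{\varphi_1}\cdots T_{\varphi_N}=0$ imply that one of the symbols
$\varphi_1,\ldots,\varphi_N$ is zero?
\end{problem}

For bounded symbols on the Hardy space the answer is yes, by a theorem
of Aleman and Vukoti\'c \cite{AlemanVukotic2009}. On Bergman spaces,
Ahern and \v{C}u\v{c}kovi\'c \cite{AhernCuckovic2001} settled the case
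of two bounded harmonic symbols on the disk. Wang and Zhao
\cite{WangZhao2026} treated any number of harmonic symbols on the ball
that are continuous up to the boundary. On the Fock space the answer is
no in general. Bauer and Le \cite[Proposition 3.7]{BauerLe2011} found a
counterexample with three bounded radial symbols, and Qin
\cite{Qin2026a} gave further counterexamples.

Our setting is the Fock space $\mathcal F^2(\mathbb C^n)$, $n\ge1$, of
entire functions in $L^2(d\mu)$, where $\mu$ has density
$\pi^{-n}e^{-|z|^2}$ with respect to Lebesgue measure. We write
$$
z\cdot w=\sum_jz_jw_j,\qquad
\langle u,v\rangle=\int_{\mathbb C^n}u\overline v\,d\mu,\qquad
K_a(z)=e^{z\cdot\overline a},
$$
so that $u(a)=\langle u,K_a\rangle$ for $u\in\mathcal F^2(\mathbb C^n)$.
When $\varphi u\in L^2(d\mu)$, its orthogonal projection onto
$\mathcal F^2(\mathbb C^n)$ is denoted by $T_\varphi u$. Thus
$T_\varphi u(z)=\langle\varphi u,K_z\rangle$. Let
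$$
\mathcal E_d=\{U\text{ entire on }\mathbb C^d:
|U(x)|\le Ce^{r|x|}\ \text{for some }C,r>0\}.
$$

The symbols considered here are $\varphi=f+\overline g$ with
$f,g\in\mathcal E_n$. Their Toeplitz operators preserve the dense
subspace $\mathcal H(\mathbb C^n)$ of entire functions that are
$O(e^{c|z|^2})$ for some $c<1/2$ \cite[Section 2.2]{Bauer2015}. As in
\cite{LiuQinHuang2026}, a product of them is said to be zero on
$\mathcal F^2(\mathbb C^n)$ if it is zero on $\mathcal H(\mathbb C^n)$.

For these symbols and $n=1$, Bauer, Choe, and Koo
\cite[Theorem 4.2]{Bauer2015} answered Problem \ref{Q1} for two
commuting factors. Qin \cite[Question 5.1]{Qin2026a} posed it for two
arbitrary factors and all $n$. Liu, Qin, and Huang
\cite[Theorem 1.2]{LiuQinHuang2026} then proved the case $n=1$ of the
following theorem. Our purpose is to give a simpler proof of their
result. The dimension plays no role in it, so it also answers Qin's
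question.

\begin{samepage}
\begin{theorem}\label{T1}
Let $n,N\ge1$, and let $\varphi_j=f_j+\overline{g_j}$ with
$f_j,g_j\in\mathcal E_n$ for $1\le j\le N$. Then each of the following
statements implies the other two.
\begin{enumerate}
\item\label{T1a} The product $T_{\varphi_1}\cdots T_{\varphi_N}$ is zero
on $\mathcal F^2(\mathbb C^n)$.
\item\label{T1b} This product annihilates $K_a$ for all
$a\in\mathbb C^n$.
\item\label{T1c} At least one $\varphi_j$ is identically zero.
\end{enumerate}
\end{theorem}
\end{samepage}

Like \cite{LiuQinHuang2026}, we start from the fact that the Wick symbol
of a product is entire of exponential type. In Section \ref{S2} we read
this off from Berezin's composition formula \cite{Berezin1971}, whose
short proof is included. The argument in \cite{LiuQinHuang2026} goes on
to conjugate by a heat operator, to establish commutation relations for
operators of infinite order in a scale of Banach spaces, and to derive a
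norm identity in a two-variable Fock space. We replace all of this by
two observations. First, a nonzero operator has a nonzero square, as one
sees at a point where its Wick symbol times a wide Gaussian has largest
modulus (Section \ref{S3}). Second, if $AB=0$ with $A,B\ne0$, then an
explicit operator $BT_{\overline g}T_fA$ is nonzero and has square zero
(Section \ref{S4}).

This two-step plan is borrowed from Qin's work on twisted convolution of
tempered distributions with conic support \cite{Qin2026b}. There a zero
product is reduced to a zero square, which is ruled out by normalizing a
Fourier transform at its maximum so as to localize at an exposed point
of a support. The reduction is an instance of the standard fact that a
prime ring without nonzero nilpotents is a domain. The theorem of
\cite{Qin2026b} does not cover our symbols, since a tempered harmonic
function is a polynomial. The Gaussian weight allows us to dispense with
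Fourier transforms and supports. Its use is in the spirit of
Wiman--Valiron theory, which describes an entire function near its
points of maximum modulus.

\section{Wick symbols of Toeplitz products}\label{S2}

We need one standard identity,
\begin{equation}\label{E1}
\langle u,K_av\rangle=\langle u(\cdot+a),v\rangle,
\qquad u,v\in\mathcal E_n,\quad a\in\mathbb C^n.
\end{equation}
To check it, insert $v(\zeta)=\int v(\eta)K_\eta(\zeta)\,d\mu(\eta)$ on
the left. Since $K_aK_\eta=K_{\eta+a}$, the result is
$\int\langle u,K_{\eta+a}\rangle\overline{v(\eta)}\,d\mu(\eta)$, which
is the right side. Fubini's theorem applies because
$|K_\eta(\zeta)|\le e^{(|\zeta|^2+|\eta|^2)/2}$ and the other factors
grow at most exponentially.

For $\varphi=f+\overline g$ and $f,g,u\in\mathcal E_n$, \eqref{E1} gives
$$
T_\varphi u(z)=f(z)u(z)+\langle u,K_zg\rangle
=f(z)u(z)+\int u(z+\zeta)\overline{g(\zeta)}\,d\mu(\zeta),
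$$
so $T_\varphi u\in\mathcal E_n$. Let $\mathcal T$ be the algebra of
linear maps of $\mathcal E_n$ generated by all these $T_\varphi$. Since
$\langle T_\varphi u,v\rangle=\langle u,T_{\overline\varphi}v\rangle$,
every $A\in\mathcal T$ has a formal adjoint $A^*\in\mathcal T$, with
$\langle Au,v\rangle=\langle u,A^*v\rangle$ for $u,v\in\mathcal E_n$.
Clearly $A=0$ if and only if $A^*=0$.

The \emph{Wick symbol} of $A\in\mathcal T$ is
$$
\sigma_A(z,w)=e^{-z\cdot w}\langle AK_{\overline w},K_z\rangle,
\qquad z,w\in\mathbb C^n.
$$
Applying the reproducing property to
$\langle fK_{\overline w},K_z\rangle+\langle K_{\overline w},gK_z\rangle$,
we find
\begin{equation}\label{E2}
\sigma_{T_\varphi}(z,w)=f(z)+\overline{g(\overline w)}.
\end{equation}

\begin{lemma}\label{L1}
For $A,B\in\mathcal T$,
\begin{equation}\label{E3}
\sigma_{AB}(z,w)
=\int\sigma_A(z,w+\overline\zeta)\,\sigma_B(z+\zeta,w)\,d\mu(\zeta).
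\end{equation}
Moreover, $\sigma_A\in\mathcal E_{2n}$, and $\sigma_A\equiv0$ only if
$A=0$.
\end{lemma}

\begin{proof}
Fix $z,w$. By the definition of the symbol,
$$
BK_{\overline w}=K_{\overline w}u,\qquad A^*K_z=K_zv,
$$
where $u(\zeta)=\sigma_B(\zeta,w)$ and
$v(\zeta)=\overline{\sigma_A(z,\overline\zeta)}$. Both $u$ and $v$ lie
in $\mathcal E_n$, because $1/K_a=K_{-a}$. Using \eqref{E1} twice, we
get
$$
\begin{aligned}
\langle ABK_{\overline w},K_z\rangle
=\langle K_{\overline w}u,K_zv\rangle
&=e^{z\cdot w}\langle K_{\overline w}\,u(\cdot+z),v\rangle\\
&=e^{z\cdot w}\langle u(\cdot+z),v(\cdot+\overline w)\rangle,
\end{aligned}
$$
which is \eqref{E3}.

If $\sigma_A,\sigma_B\in\mathcal E_{2n}$, the integrand in \eqref{E3} is
entire in $(z,w)$ and bounded by $Ce^{r(|z|+|w|+|\zeta|)}$ for some
$C,r$. Hence $\sigma_{AB}\in\mathcal E_{2n}$. By \eqref{E2}, induction,
and linearity, all elements of $\mathcal T$ have symbols in
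$\mathcal E_{2n}$.

Finally, if $\sigma_A\equiv0$, then $A^*K_z=0$ for every $z$. Thus
$Ah(z)=\langle h,A^*K_z\rangle=0$ for all $h\in\mathcal E_n$.
\end{proof}

\section{A lemma on squares}\label{S3}

\begin{lemma}\label{L2}
If $S\in\mathcal T$ and $S\ne0$, then $S^2\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, $V=\sigma_S$ is a nonzero entire function on
$\mathbb C^{2n}$ with $|V(x)|\le Ce^{r|x|}$. For $0<\varepsilon\le1/4$,
the function $|V(x)|e^{-\varepsilon|x|^2}$ tends to zero at infinity, so
it attains its maximum $m_\varepsilon$ at some point $p_\varepsilon$.
Since
$$
0<m_{1/4}\le m_\varepsilon
\le Ce^{r|p_\varepsilon|-\varepsilon|p_\varepsilon|^2},
$$
we have
$\varepsilon|p_\varepsilon|^2\le r|p_\varepsilon|+\log(C/m_{1/4})$.
Hence the vectors
$\lambda_\varepsilon=2\varepsilon\overline{p_\varepsilon}$ satisfy
$|\lambda_\varepsilon|\le M$, with $M$ independent of $\varepsilon$.

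Put $V_\varepsilon(x)=V(p_\varepsilon+x)/V(p_\varepsilon)$. Then
$V_\varepsilon(0)=1$, and the choice of $p_\varepsilon$ gives
\begin{equation}\label{E4}
|V_\varepsilon(x)|
\le e^{\varepsilon|p_\varepsilon+x|^2-\varepsilon|p_\varepsilon|^2}
=|e^{\lambda_\varepsilon\cdot x}|\,e^{\varepsilon|x|^2}.
\end{equation}
By Montel's theorem, there is a sequence $\varepsilon\to0$ along which
$\lambda_\varepsilon$ tends to some
$\lambda=(\alpha,\beta)\in\mathbb C^n\times\mathbb C^n$ and
$V_\varepsilon$ tends locally uniformly to an entire function $U$. We
have $U(0)=1$ and $|U(x)|\le|e^{\lambda\cdot x}|$, so
$U(x)=e^{\lambda\cdot x}$ by Liouville's theorem.

Now evaluate \eqref{E3} at $p_\varepsilon$, with $A=B=S$. Along the same
sequence,
$$
\frac{\sigma_{S^2}(p_\varepsilon)}{V(p_\varepsilon)^2}
=\int V_\varepsilon(0,\overline\zeta)\,V_\varepsilon(\zeta,0)\,d\mu(\zeta)
\longrightarrow
\int e^{\beta\cdot\overline\zeta+\alpha\cdot\zeta}\,d\mu(\zeta).
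$$
Dominated convergence applies because \eqref{E4} bounds the integrands by
the $\mu$-integrable function $e^{2M|\zeta|+|\zeta|^2/2}$. The limit
equals
$\langle K_{\overline\alpha},K_\beta\rangle=e^{\alpha\cdot\beta}\ne0$.
Therefore $\sigma_{S^2}\not\equiv0$.
\end{proof}

\section{Zero divisors and finite products}\label{S4}

\begin{proposition}\label{P1}
If $A,B\in\mathcal T$ are nonzero, then $AB\ne0$.
\end{proposition}

\begin{proof}
Choose $u,v\in\mathcal E_n$ such that $g=Au$ and $f=B^*v$ are not
identically zero. Since $f,g\in\mathcal E_n$, the operator
$S=BT_{\overline g}T_fA$ belongs to $\mathcal T$. It is nonzero, because
$$
\langle Su,v\rangle=\langle T_{\overline g}(fg),f\rangle
=\int|fg|^2\,d\mu>0.
$$
By Lemma \ref{L2},
$$
0\ne S^2=BT_{\overline g}T_f\,(AB)\,T_{\overline g}T_fA,
$$
and hence $AB\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The space $\mathcal H(\mathbb C^n)$ is invariant under each factor and
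contains the reproducing kernels. Thus (\ref{T1c}) implies (\ref{T1a}),
and (\ref{T1a}) implies (\ref{T1b}).

Under (\ref{T1b}), the Wick symbol of
$T_{\varphi_1}\cdots T_{\varphi_N}$ vanishes, so this product is zero in
$\mathcal T$ by Lemma \ref{L1}. By Proposition \ref{P1}, some factor
$T_{\varphi_j}$ is zero in $\mathcal T$. Then \eqref{E2} gives
$\varphi_j(z)=\sigma_{T_{\varphi_j}}(z,\overline z)=0$ for all $z$,
which is (\ref{T1c}).
\end{proof}

\begin{remark}\label{R1}
Theorem \ref{T1} remains true when each symbol is a finite sum
$\varphi=\sum_kf_k\overline{g_k}$ with $f_k,g_k\in\mathcal E_n$,
harmonic or not. Indeed, $T_\varphi=\sum_kT_{\overline{g_k}}T_{f_k}$
belongs to $\mathcal T$, so Proposition \ref{P1} applies. The identity
$\sum_k\langle T_\varphi g_k,f_k\rangle=\int|\varphi|^2\,d\mu$ shows
that $T_\varphi$ is zero in $\mathcal T$ only if $\varphi\equiv0$.
\end{remark}

\end{document}
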